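\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\bary}{bar}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IE}{\mathbb E}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\BH}{\mathbf H}
\newcommand{\BP}{\mathbf P}
\newcommand{\tH}{\tilde H}
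\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dif}{\mathrm d}

\title[Optimal degenerations in family No.~2.23]{Optimal degenerations of Fano threefolds in family No.~2.23: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Miao and Wang that identifies the optimal degenerations of the Fano threefolds in the Mori--Mukai family No.~2.23. Each central fiber contains the affine cone over a surface as an open set. On this one chart, the weighted $\beta$-invariant of every invariant valuation can be written down exactly. No Abban--Zhuang estimate, Zariski decomposition or numerical computation is needed. The same formula gives the GIT description of the moduli of the central fibers and the value $\delta=\frac{12}{13}$.
\end{abstract}

\maketitle

\section{Introduction}

By the solution of the Hamilton--Tian conjecture \cite{Tia97,TZ16,Bam18,CW20,WZ21}, the normalized K\"ahler--Ricci flow on a Fano manifold converges to a Fano variety with a K\"ahler--Ricci soliton. This limit is the \emph{optimal degeneration} of the manifold. It is determined by the valuation that minimizes the $\BH$-functional \cite{TZZZ13,DS20,HL24,BLXZ23}, but that valuation is rarely known. Miao and Wang \cite{MW24} found it for all threefolds in family No.~2.23. The purpose of this paper is to prove their results in a simpler way.

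A member of the family has the form $X=\Bl_CQ$, where $Q\subseteq\IP^4$ is a smooth quadric and the smooth curve $C$ is cut out by a quadric on a hyperplane section $H$. We are in case (a) if $H$ is smooth, and in case (b) if $H$ is a cone, with vertex $o\notin C$. Let $\tH$ be the strict transform of $H$, and let $E_o$ be the exceptional divisor of $\Bl_oX$.

The valuation $\ord_{\tH}$ degenerates $X$ to $\Bl_CQ_0$, where $Q_0$ is the projective cone over $H$. In case (b), the valuation $\ord_{E_o}$ degenerates $X$ to $\Bl_{C_0}Q$, where $C_0\subseteq H$ is twice a smooth conic. Let $\xi_0$ and $\eta_0$ be the soliton candidates for the induced $\IG_m$-actions.

\begin{thm}[{\cite[Theorems 1.3, 1.7, Corollaries 1.4, 1.8]{MW24}}]\label{thm:main}
Let $X$ be a Fano threefold in family No.~2.23.
\begin{itemize}
\item[(a)] In case {\rm(a)}, $(\Bl_CQ_0,\xi_0)$ is weighted K-polystable, and a positive multiple of $\ord_{\tH}$ minimizes the $\BH$-functional of $X$.
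\item[(b)] In case {\rm(b)}, $(\Bl_{C_0}Q,\eta_0)$ is weighted K-polystable, and a positive multiple of $\ord_{E_o}$ minimizes the $\BH$-functional of $X$.
\end{itemize}
In each case this pair is the optimal degeneration of $X$.
\end{thm}

The limit in (b) does not depend on $X$. The limits in (a) have moduli, which are described by allowing $C$ to be singular.

\begin{thm}[{\cite[Theorem 1.5, Proposition 1.6]{MW24}}]\label{thm:moduli}
Let $H=\IP^1\times\IP^1$ and $C\in|\CO(2,2)|$. Then $(\Bl_CQ_0,\xi_0)$ is weighted K-semistable (resp.\ K-polystable) exactly when $C$ is GIT-semistable (resp.\ GIT-polystable, which includes stable). For $X$ in case {\rm(b)}, on the other hand, $(\Bl_CQ_0,\xi_0)$ is weighted K-unstable.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{MW24}}]\label{thm:delta}
Every $X$ in family No.~2.23 has $\delta(X)=\frac{12}{13}$, and $\ord_{\tH}$ computes it.
\end{thm}

All three theorems come from one identity, Proposition \ref{prop:formula}. It equates the weighted $\beta$-invariant of a valuation on the central fiber with the ordinary $\beta$-invariant of its restriction to a surface pair. The pair is $(H,cC)$ in case (a) and $(\IP^2,c\cdot\text{conic})$ in case (b), for certain constants $c$. Case (a) then needs only $0<c<1$. Case (b) needs $0<c<\frac34$, which we prove by hand.

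The proofs in \cite{MW24} apply the weighted Abban--Zhuang estimate \cite{AZ22,MW25} to a series of flags and weighted blowups, and evaluate the resulting integrals at a numerically computed soliton candidate. Wang \cite[Theorems 1.6, 1.8]{Wan24} later deduced from the Abban--Zhuang theory a general reduction to log pairs of lower dimension. He applied it to case (a) and its moduli. Mallory \cite{Mal24} obtained a related reduction without weights. So the idea of passing to a log pair is theirs. Here the reduction is a direct calculation with a volume form, and refinements, plt models and local $\delta$-invariants do not enter. The other new points are the exact bounds on $c$, which replace all numerical integration, and the derivation of $\delta(X)$ from the same identity.

We also use several known ideas. Lemma \ref{lem:twist} is a form of Li's twisting formula \cite[Proposition 3.12]{Li22}. Testing a torus action of complexity one on the fibers of its quotient map goes back to Ilten and S\"u\ss\ \cite{IS17}. Formula \eqref{eq:convex} is the usual interpolation argument, as in \cite{ADL24}. The bounds $\frac34$ and $\frac14$ that we prove for $c$ are the known stability thresholds of a conic in $\IP^2$ and of a double conic in $\IP^1\times\IP^1$ \cite{LS14,Fuj20}. We do not quote these results, but the degeneration to a quotient of $\IP^2$ in Lemma \ref{lem:quarter} follows Li and Sun \cite{LS14}.

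The proof of Theorem \ref{thm:main} ends in Section \ref{sec:main}. Sections \ref{sec:moduli} and \ref{sec:delta} treat the other two theorems. No result of \cite{MW24,MW25,Wan24} is used.

\section{Preliminaries}

The ground field is $\IC$. Valuations are real valuations with finite log discrepancy $A$, and the trivial valuation is allowed. A basis of a space of sections is \emph{compatible} with $v$ if each subspace $\{v\ge\lambda\}$ is spanned by basis elements.

\subsection{Weighted K-stability and optimal degenerations}

Let $Y$ be a klt Fano variety with a faithful action of a torus $\IT$. Let $M$ be the character lattice and $N$ its dual. The space $R_m=H^0(Y,-mK_Y)$ has a canonical weight decomposition $\bigoplus_{\alpha\in M}R_{m,\alpha}$. Let $g$ be a positive continuous function on the moment polytope $\BP$, and let $v$ be a $\IT$-invariant valuation. Choose a basis of $R_m$ that is compatible with $v$ and consists of eigenvectors $\sigma_i$, of weights $\alpha_i$. Put
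\[
S^g(v)=\lim_{m\to\infty}\frac{\sum_i g(\frac{\alpha_i}m)\frac{v(\sigma_i)}m}{\sum_i g(\frac{\alpha_i}m)},\qquad
\bary_g=\lim_{m\to\infty}\frac{\sum_i g(\frac{\alpha_i}m)\frac{\alpha_i}m}{\sum_i g(\frac{\alpha_i}m)}\in M_\IR,
\]
and $\beta^g(v)=A_Y(v)-S^g(v)$. The \emph{soliton candidate} is the unique $\xi_0\in N_\IR$ such that $\bary_g=0$ for $g=e^{-\la\cdot,\xi_0\ra}$. The next definition refers to this $g$.

\begin{defi}
The pair $(Y,\xi_0)$ is \emph{weighted K-semistable} if $\beta^g\ge0$ on all $\IT$-invariant valuations. It is \emph{weighted K-polystable} if in addition, after possibly enlarging $\IT$, equality holds only for the weight valuations $\wt_\zeta$ with $\zeta\in N_\IR$.
\end{defi}

This is the definition used in \cite{MW24}. By \cite{HL23,HL24} and \cite[Section 4]{BLXZ23}, it agrees with the definition by test configurations, which does not depend on the choice of a torus containing $\xi_0$. In particular, an equivariant special test configuration of a weighted K-polystable pair is a product if its valuation has $\beta^g=0$.

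\begin{thm}[{\cite[Theorem 5.3]{HL24}}]\label{thm:HL}
Suppose that $\ord_E$ induces a special test configuration of a Fano variety $X$, with central fiber $Y$ and vector field $\xi$, and let $\lambda>0$. Then $\lambda\ord_E$ minimizes $\BH$ if and only if $(Y,\lambda\xi)$ is weighted K-semistable.
\end{thm}

The optimal degeneration is then the unique weighted K-polystable degeneration of $(Y,\lambda\xi)$ \cite{HL24}. So it is $(Y,\lambda\xi)$ itself when this pair is weighted K-polystable.

\subsection{The delta invariant}

Write $S$ for $S^g$ with $g=1$. A log Fano pair is K-semistable if and only if $\delta=\inf_v A(v)/S(v)$, taken over nontrivial $v$, is at least $1$ \cite{BJ20}. The homogeneous surfaces $\IP^2$ and $\IP^1\times\IP^1$ are K-semistable. The following facts are needed only in Sections \ref{sec:moduli} and \ref{sec:delta}.
\begin{itemize}
\item[(F1)] $\delta$ is lower semicontinuous in $\IQ$-Gorenstein families of log Fano pairs \cite{BL22}.
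\item[(F2)] A log Fano pair is K-semistable if it has a finite crepant cover by a K-semistable log Fano pair \cite{Fuj19}.
\item[(F3)] If $\delta(Y)<1$, the infimum defining $\delta(Y)$ may be taken over $\IT$-invariant valuations \cite{Zhu21}.
\end{itemize}

\subsection{Invariant valuations}

Let $\IC(B)$ be the field of $\IT$-invariant rational functions on $Y$. Choose eigenfunctions $t_1,\dots,t_n$ whose weights form a basis of $M$. Then $\IC(Y)=\IC(B)(t_1,\dots,t_n)$. Invariant valuations $v$ correspond to pairs $(\mu,\zeta)$, where $\mu=v|_{\IC(B)}$ and $\zeta\in N_\IR$, by
\[
v\Big(\sum_\alpha h_\alpha t^\alpha\Big)=\min_\alpha\{\mu(h_\alpha)+\la\alpha,\zeta\ra\},\qquad h_\alpha\in\IC(B);
\]
see \cite{Li22}. The valuations $\wt_\zeta$ are those for which $\mu$ is trivial.

For a rational volume form $\Omega$, put $A(v,\Omega)=A_Y(v)+v(\dv\Omega)$. This number does not depend on the klt projective model $Y$. Let $\omega_B$ be any rational volume form on $B$, and take $\Omega=\omega_B\wedge\bigwedge_i\dif t_i/t_i$. Since $\Omega$ is invariant, every nonzero $\sigma\in R_{m,\alpha}$ equals $h\,t^\alpha\,\Omega^{-m}$ for some $h\in\IC(B)$.

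\begin{lem}\label{lem:twist}
With this notation,
\[
A_Y(v)-\frac{v(\sigma)}m=A(\mu,\omega_B)-\frac{\mu(h)}m-\frac{\la\alpha,\zeta\ra}m .
\]
\end{lem}

\begin{proof}
We have $v(\sigma)=\mu(h)+\la\alpha,\zeta\ra-m\,v(\dv\Omega)$, so the claim is that $A(v,\Omega)=A(\mu,\omega_B)$. Multiplying $\omega_B$ by a function changes both sides by the same amount. Suppose that $\mu$ is monomial in coordinates $z_j$ on a smooth model of $B$. Then $v$ is monomial in the coordinates $z_j,t_i^{\pm1}$ on $B\times(\IP^1)^n$, and both sides vanish for $\omega_B=\bigwedge_j\dif z_j/z_j$.

A general $\mu$ is the limit of its quasi-monomial retractions $\mu'$, and the valuations $(\mu',\zeta)$ are retractions of $v$ converging to $v$. Log discrepancy is lower semicontinuous and does not increase under retraction \cite[Section 5]{JM12}. Hence the equality passes to the limit.
\end{proof}

\section{Computing $S^g$ on the central fibers}

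\subsection{The two degenerations}

Let $u,x,y,z,w$ be coordinates on $\IP^4$. We study two types of threefold $Y$, each the blowup of a quadric along an ideal $I$. Each comes with a surface $Z$ such that $-K_Z=\CO_Z(r)$, a curve $\Gamma=\{f=0\}\in|\CO_Z(2)|$, and an open set $U\subseteq Y$ which is the affine cone over $Z$.

\smallskip
\noindent\textbf{Type I.} Here $Z\subseteq\IP^3_{x,y,z,w}$ is a normal quadric, so $r=2$, and $\Gamma$ is any member of $|\CO_Z(2)|$ in the smooth locus of $Z$. We blow up $I=(u,f)$ on the cone $Q_0\subseteq\IP^4$ over $Z$, and $U$ is the chart $u=1$.

\smallskip
\noindent\textbf{Type II.} Here $Z=\IP^2_{x,y,z}$, so $r=3$, and $f=z^2-xy$. We blow up $I=(u,w^2)$ on $Q=\{uw=f\}$, and $U\cong\IA^3_{x,y,z}$ is the chart $w=1$.

\smallskip
Along the center the quadric is smooth, and $I=(u,\phi(z_1,z_2))$ in suitable analytic coordinates $u,z_1,z_2$. One chart of the blowup is smooth, and the other is $\{uu'=\phi\}$, which has compound Du Val singularities. So $Y$ is Gorenstein and canonical, and $\CO_Y(-K_Y)=I\cdot\CO_Y(3)$. As $I$ is generated in degrees at most $2$, its cubics embed $Y$. Therefore $Y$ is Fano and
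\begin{equation}\label{eq:Rm}
R_m=(I^m)_{3m}\qquad\text{for }m\gg0,
\end{equation}
where $I$ is taken in the homogeneous coordinate ring of the quadric. We let $\IG_m$ act on $Y$ by scaling the cone $U$, so that linear forms on $U$ have weight $1$.

These threefolds are the central fibers found in \cite{MW24}. Let $X=\Bl_CQ$, with $H=Q\cap\{u=0\}$ and $C=H\cap\{q(x,y,z,w)=0\}$.
\begin{itemize}
\item Replace $u$ by $tu$ in the equation of $Q$, and blow up $(u,q)$. The fiber over $t=0$ is of type I, with $(Z,\Gamma)=(H,C)$.
\item In case (b), choose coordinates with $Q=\{uw=z^2-xy\}$, so that $o=[0,0,0,0,1]$. Blow up $(u,q(tx,ty,tz,w))$ on $Q\times\IA^1$. Since $q(o)\ne0$, the fiber over $t=0$ is of type II.
\end{itemize}
The blowups commute with restriction to fibers, because the center is a complete intersection of codimension two in every fiber. So both families are special test configurations of $X$. They map to $Q$ by $[tu,x,y,z,w]$ and by $[t^2u,tx,ty,tz,w]$. Hence their valuations are $\ord_{\tH}$ and $\ord_{E_o}$, and their vector fields are $-1$ and $+1$ in $N_\IR=\IR$, respectively.

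\subsection{The weight spaces}

Let $V_d=H^0(Z,\CO_Z(d))$. The canonical sheaf of $U$ has a generator $\omega$ of weight $r$, unique up to a scalar. On $U$, a section in $R_{m,k}$ is $F\omega^{-m}$ with $F\in V_{rm+k}$, and we identify it with $F$. Define an interval $\BP$ and two functions $b(s)$ and $a(s)=r+s-2b(s)$ on it by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 &\BP&b(s)&a(s)\\ \hline
\text{Type I}&[-2,1]&\max\{0,s\}&2-|s|\\
\text{Type II}&[-3,3]&\max\{0,\frac{2+s}3,s\}&\min\{3+s,\frac{5+s}3,3-s\}
\end{array}
\]

\begin{lem}\label{lem:weights}
Let $m\gg0$. If $k/m\notin\BP$, then $R_{m,k}=0$. Otherwise $R_{m,k}=f^jV_{rm+k-2j}$ with $j=\lceil m\,b(k/m)\rceil$.
\end{lem}

\begin{proof}
We use \eqref{eq:Rm}. In type I, $R_m$ is spanned by the spaces $u^if^jV_d$ with $i+2j+d=3m$ and $i+j\ge m$. On $U$ such a space has degree $2j+d=2m+k$, so $i=m-k$. The conditions become $k\le m$ and $j\ge\max\{0,k\}$.

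In type II, $R_m$ is spanned by the spaces $w^iu^jV_d$ with $i+j+d=3m$ and $i+2j\ge2m$. On $U$ we have $u=f$, so the degree is $2j+d=3m+k$, and $i=j-k$. The conditions become $j\ge\max\{0,k,\frac{2m+k}3\}$.
\end{proof}

\subsection{The formula}

For a valuation $\mu$ on $Z$, let $S_Z(\mu)$ be its $S$-invariant with respect to $\CO_Z(1)$. Thus the average of $\mu$ over a compatible basis of $V_d$ is $d\,S_Z(\mu)+o(d)$. For an irreducible curve $D\subseteq Z$ we have
\begin{equation}\label{eq:SD}
S_Z(\ord_D)=
\begin{cases}
\int_0^{1/n}(1-nt)^2\,\dif t=\frac1{3n}&\text{if }D\sim_\IQ\CO_Z(n),\\[2pt]
\int_0^1(1-t)\,\dif t=\frac12&\text{if $D$ is a ruling of }\IP^1\times\IP^1.
\end{cases}
\end{equation}
The $\beta$-invariant of the pair $(Z,c\Gamma)$ is
\[
\beta_c(\mu)=A_Z(\mu)-c\,\mu(\Gamma)-(r-2c)S_Z(\mu).
\]
Write $\IE_g$ for the average over $\BP$ with respect to the measure $g(s)a(s)^2\,\dif s$.

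\begin{prop}\label{prop:formula}
Let $v$ be a $\IG_m$-invariant valuation on $Y$, and let $\mu=v|_{\IC(Z)}$. Choose $\ell\in V_1$ not vanishing at the center of $\mu$, and regard it as a function on $U$. For every positive continuous $g$ we have $\bary_g=\IE_g[s]$ and
\begin{equation}\label{eq:general}
\beta^g(v)=A_Z(\mu)-\IE_g[b]\,\mu(\Gamma)-\IE_g[a]\,S_Z(\mu)-\IE_g[s]\,v(\ell).
\end{equation}
In particular, if $\IE_g[s]=0$, then
\begin{equation}\label{eq:key}
\beta^g(v)=\beta_c(\mu)\qquad\text{with }c=\IE_g[b].
\end{equation}
\end{prop}

\begin{proof}
The open set $\{\ell\ne0\}\subseteq U$ is the product of $\{\ell\neq0\}\subseteq Z$ with $\IG_m$. On it $\omega=\ell^r\omega_Z\wedge\dif\ell/\ell$, where $\omega_Z$ generates the canonical sheaf of $Z$ at the center of $\mu$. Apply Lemma \ref{lem:twist} with $B=Z$, $t_1=\ell$ and $h=F/\ell^{rm+k}$. For $\sigma=F\omega^{-m}\in R_{m,k}$ it gives
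\begin{equation}\label{eq:section}
A_Y(v)-\frac{v(\sigma)}m=A_Z(\mu)-\frac{\mu(\{F=0\})}m-\frac km\,v(\ell).
\end{equation}
So on $R_{m,k}$ the valuations $v$ and $\mu$ differ by a constant, and they have the same compatible bases. Put $s=k/m$. By Lemma \ref{lem:weights}, the average of $\mu(\{F=0\})/m$ over such a basis is $b(s)\mu(\Gamma)+a(s)S_Z(\mu)+o(1)$, and $\dim R_{m,k}=\frac12\deg Z\cdot a(s)^2m^2+O(m)$. Both estimates are uniform in $k$. Averaging \eqref{eq:section} over all $k$ with weights $g(k/m)\dim R_{m,k}$ gives \eqref{eq:general} as a limit of Riemann sums. The formula for $\bary_g$ follows in the same way. Finally, \eqref{eq:key} holds because $a=r+s-2b$.
\end{proof}

From now on $\theta\in\IR$ denotes the soliton candidate of $Y$, and we set
\[
g(s)=e^{-\theta s},\qquad c=\IE_g[b]>0.
\]
Thus $\IE_g[s]=0$ and \eqref{eq:key} holds. The function $\tau\mapsto\int_\BP se^{-\tau s}a^2\,\dif s$ is strictly decreasing, so $\theta$ has the sign of $\int_\BP sa^2\,\dif s$.

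\begin{lem}\label{lem:pencil}
Let $T\subseteq\Aut(Z,\Gamma)$ be a torus on which conjugation by some $\iota\in\Aut(Z,\Gamma)$ acts as inversion. Then $(Y,\theta)$ is weighted K-polystable in each of the following cases:
\begin{enumerate}
\item $\IC(Z)^T=\IC$;
\item $\IC(Z)^T=\IC(\phi)$, and $\beta_c(\ord_D)>0$ for every component $D$ of every member of the pencil defined by $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Automorphisms of $(Z,\Gamma)$ lift to linear maps of $U$, and these extend to $Y$. The lifts of $T$ form a torus $\IT$ with $\IT/\IG_m=T$. The barycenter $\bary_g$ for $\IT$ vanishes on $\IG_m$, so it is a real character of $T$. It is also fixed by $\iota$, so it is zero. By Lemma \ref{lem:twist}, the value of $\beta^g$ at a $\IT$-invariant valuation $v$ therefore depends only on the restriction of $v$ to $\IC(Y)^\IT=\IC(Z)^T$.

If this restriction is trivial, then $v=\wt_\zeta$. Otherwise we are in case (2), and the restriction is a positive multiple of the order at a point of $\IP^1_\phi$. Let $D$ be a component of the corresponding member of the pencil, and let $\hat D\subseteq U$ be the cone over $D$. Then $v$ has the same restriction as $\lambda\ord_{\hat D}$ for some $\lambda>0$. By \eqref{eq:key}, $\beta^g(v)=\lambda\beta_c(\ord_D)>0$.
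\end{proof}

\section{Optimal degenerations of Fano threefolds in family No.~2.23}\label{sec:main}

By Theorem \ref{thm:HL}, it suffices to show that $(Y,\theta)$ is weighted K-polystable, and that $\theta<0$ in type I and $\theta>0$ in type II. The $\BH$-minimizers are then $|\theta|\ord_{\tH}$ and $\theta\ord_{E_o}$, respectively.

\subsection{The subfamily No.~2.23(a)}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
In type I we have
\begin{equation}\label{eq:moments}
\int_\BP a^2\,\dif s=5,\qquad\int_\BP sa^2\,\dif s=-\frac5{12},\qquad\int_\BP ba^2\,\dif s=\frac{11}{12}.
\end{equation}
Hence $\theta<0$. Also $c<1$, because $b(s)<1$ for $s<1$. Now $Z=\IP^1\times\IP^1$, $\Gamma=C$, and
\begin{equation}\label{eq:convex}
\beta_c(\mu)=(1-c)\big(A_Z(\mu)-2S_Z(\mu)\big)+c\big(A_Z(\mu)-\mu(C)\big).
\end{equation}
The first bracket is nonnegative because $Z$ is K-semistable. Since $C$ is smooth and irreducible, the second is nonnegative and vanishes only for $\mu=\lambda\ord_C$ with $\lambda\geq0$ \cite[Section 5]{JM12}. For such $\mu$ the first bracket equals $\frac23\lambda$, by \eqref{eq:SD}. So $\beta_c(\mu)>0$ for every nontrivial $\mu$. By \eqref{eq:key}, $\beta^g(v)\ge0$, with equality only for $v=\wt_\zeta$.
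\end{proof}

\subsection{The subfamily No.~2.23(b)}

\begin{lem}\label{lem:cII}
In type II we have $\theta>0$ and $c<\frac34$.
\end{lem}

\begin{proof}
Put $\psi=6+3s-8b$, so that $\IE_g[\psi]=6-8c$. On the three intervals where $b$ is linear we have the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c}
&[-3,-2]&[-2,1]&[1,3]&\text{total}\\ \hline
a&3+s&(5+s)/3&3-s&\\
\psi&6+3s&(2+s)/3&6-5s&\\
\int sa^2\,\dif s&-3/4&-5/4&4&2\\
\int\psi a^2\,\dif s&-1/4&17/4&-4&0
\end{array}
\]
In particular $\theta>0$. We have $se^{-\theta s}\le s$ for $s\ge0$, and $se^{-\theta s}\le s-\theta s^2$ for $s\le0$. Moreover
\[
\int_{-3}^0s^2a^2\,\dif s\ge\int_{-3}^{-2}4a^2\,\dif s+\int_{-2}^0s^2\,\dif s=4 .
\]
So $0=\int_\BP sga^2\,\dif s\le2-4\theta$, that is, $\theta\le\frac12$.

Let $\rho(s)=(e^{\theta(6/5-s)}-1)/\theta$. Since $\int_\BP\psi a^2\,\dif s=0$, the integral $\int_\BP\rho\psi a^2\,\dif s$ is a positive multiple of $\IE_g[\psi]$. We bound it on each interval.
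\begin{itemize}
\item On $[-3,-2]$ we have $\psi\le0$. As $\rho$ increases with $\theta$, we also have $\rho\le2(e^{21/10}-1)<16$. The contribution is at least $-4$.
\item On $[-2,1]$ we have $\psi\ge0$ and $\rho\ge\frac65-s$. The contribution is at least $\int_{-2}^1(\frac65-s)\psi a^2\,\dif s=\frac{43}{10}$.
\item On $[1,3]$ the functions $\rho$ and $\psi$ have the same sign. The contribution is nonnegative.
\end{itemize}
The sum is positive, so $6-8c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The conic $\Gamma=\{z^2=xy\}$ is preserved by the torus $[tx,t^{-1}y,z]$, which is inverted by exchanging $x$ and $y$. The field of invariants is $\IC(xy/z^2)$, and the components of this pencil are lines and smooth conics. By \eqref{eq:SD} and Lemma \ref{lem:cII},
\begin{align*}
\beta_c(\ord_D)&=1-\frac{3-2c}3=\frac{2c}3>0&&\text{for a line }D,\\
\beta_c(\ord_D)&\ge1-c-\frac{3-2c}6=\frac{3-4c}6>0&&\text{for a smooth conic }D.
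\end{align*}
So $(Y,\theta)$ is weighted K-polystable by Lemma \ref{lem:pencil}, and $\theta>0$ by Lemma \ref{lem:cII}.
\end{proof}

\section{The weighted K-moduli of the central fibers}\label{sec:moduli}

In the rest of the paper $Y$ is of type I, and we write $C$ for $\Gamma$.

\begin{lem}\label{lem:cI}
In type I we have $c<\frac14$.
\end{lem}

\begin{proof}
The function $\psi=1+3s-4b$ is nonpositive on $[-2,-\frac13]$ and nonnegative on $[-\frac13,1]$. Since $\theta<0$, the weight $g$ is increasing. By \eqref{eq:moments},
\[
\int_\BP\psi ga^2\,\dif s\ge g(-\tfrac13)\int_\BP\psi a^2\,\dif s=\tfrac1{12}\,g(-\tfrac13)>0 .
\]
Hence $1-4c=\IE_g[\psi]>0$.
\end{proof}

\subsection{GIT stability of $(2,2)$-curves}

Let $Z=\IP^1\times\IP^1$ and $G=\SL_2\times\SL_2$. The curve $C=\{f=0\}$ is semistable if $0\notin\overline{Gf}$, and polystable if $Gf$ is closed. In suitable affine coordinates $z_1,z_2$, and up to reparametrization, a one-parameter subgroup of $G$ moves $f$ to
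\[
f_t=t^{-n_1-n_2}f(t^{n_1}z_1,t^{n_2}z_2),\qquad n_1,n_2\in\IZ .
\]
By the Hilbert--Mumford theorem \cite{Kem78}, one can choose it so that $f_0=\lim_{t\to0}f_t$ exists and lies in the unique closed orbit in $\overline{Gf}$.

Suppose that $C$ is polystable and singular, say at the origin. Taking $n_1=n_2=1$, we may replace $f$ by its quadratic part. If this part lacks $z_1^2$ or $z_2^2$, then one of $(n_1,n_2)=\pm(1,-1)$ removes the other square too. So, up to a scalar and the action of $G$,
\begin{equation}\label{eq:closed}
f=z_1z_2\qquad\text{or}\qquad f=(z_1-\lambda_1z_2)(z_1-\lambda_2z_2),\quad\lambda_1\lambda_2\ne0 .
\end{equation}
The first curve is the toric boundary. The second is a sum of two smooth conics, which are transversal or equal.

\begin{lem}\label{lem:quarter}
Suppose that $Z$ is smooth and $C$ is GIT-semistable, or that $Z$ is a cone and $C$ misses the vertex. Then $(Z,\frac14C)$ is K-semistable, that is, $\beta_{1/4}\ge0$.
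\end{lem}

\begin{proof}
By (F1), it suffices to degenerate the pair, in one or more steps, to a K-semistable log Fano pair. If $Z$ is smooth, we may thus assume that $C$ is polystable. If $C$ has normal crossings, then $\beta_{1/4}\ge0$ by \eqref{eq:convex} with $\frac14$ in place of $c$. Otherwise $C$ is twice a smooth conic, by \eqref{eq:closed}. Then we can write $Z=\{xy-z^2=w^2\}$ and $C=\{w^2=0\}$, and this degenerates to
\[
Z'=\{xy=z^2\},\qquad C'=\{w^2=0\}.
\]
If $Z=Z'$ is a cone, then scaling $x,y,z$ degenerates $C$ to $C'$ as well. The double cover $\IP^2\to Z'$ given by $[p_0^2,p_1^2,p_0p_1,p_2^2]$ has branch divisor $\{w=0\}$. So it is crepant for $(Z',\frac14C')$, and (F2) applies.
\end{proof}

\subsection{Comparison with weighted K-stability}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Let $Z=\IP^1\times\IP^1$. If $C$ is semistable, then $\beta_c=(1-4c)\beta_0+4c\,\beta_{1/4}\ge0$ by Lemmas \ref{lem:cI} and \ref{lem:quarter}. By \eqref{eq:key}, $(Y,\theta)$ is weighted K-semistable.

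Suppose that $C$ is polystable. Smooth curves were treated in Section \ref{sec:main}, so let $f$ be as in \eqref{eq:closed}. For $f=z_1z_2$, apply Lemma \ref{lem:pencil}(1) to the torus $(t_1z_1,t_2z_2)$, with $\iota=(z_1^{-1},z_2^{-1})$. In the other case, apply Lemma \ref{lem:pencil}(2) to the torus $(tz_1,tz_2)$, with $\iota=(z_2^{-1},z_1^{-1})$ and $\phi=z_1/z_2$. The components of this pencil are rulings and smooth conics. A ruling has $\beta_c=1-\frac{2-2c}2=c>0$, and a conic has $\beta_c\ge1-2c-\frac{2-2c}3=\frac{1-4c}3>0$. So $(Y,\theta)$ is weighted K-polystable.

For the converses, choose $f_t$ so that $f_0$ has a closed orbit. After inverting coordinates we may assume that $n_1,n_2\ge0$. The monomial valuation with $\mu(z_i)=n_i$ has $A_Z(\mu)=n_1+n_2=2S_Z(\mu)$, so \eqref{eq:convex} gives
\[
\beta_c(\mu)=-c\cdot\ord_{t=0}f_t .
\]
If $C$ is unstable, then $f_0=0$ and $\beta_c(\mu)<0$. So $(Y,\theta)$ is weighted K-unstable.

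Now let $(Y,\theta)$ be weighted K-polystable, so that $f_0\ne0$. Blowing up $(u,f_t)$ on $Q_0\times\IA^1$ gives an equivariant special test configuration of $Y$. Its valuation restricts to $\mu$, so it has $\beta^g=0$, and the test configuration is a product. Hence $Y$ is $\IG_m$-equivariantly isomorphic to $\Bl_{(u,f_0)}Q_0$. The isomorphism preserves $U$, which is the set of points flowing to the same fixed point as a general point. It is linear on $U$, and it matches $R_{m,m}=f^mV_m$ with $f_0^mV_m$. So an automorphism of $Z$ carries $C$ to $\{f_0=0\}$, and $C$ is polystable.

Finally, let $Z$ be a cone, as in case (b). A ruling $D\sim_\IQ\CO_Z(\frac12)$ has $\beta_c(\ord_D)=1-\frac23(2-2c)=\frac{4c-1}3<0$. So $(Y,\theta)$ is weighted K-unstable.
\end{proof}

\begin{rmk}
The value of $\BH$ at $|\theta|\ord_{\tH}$, or at $\theta\ord_{E_o}$, is $\log\IE_1[e^{-\theta s}]$. It depends only on the type of the central fiber. By Theorems \ref{thm:moduli} and \ref{thm:HL}, the first valuation is not a minimizer in case (b). So the minimum of $\BH$ is constant on each subfamily and strictly smaller on (b), as observed in \cite{MW24}.
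\end{rmk}

\section{The delta invariants of Fano threefolds in family No.~2.23}\label{sec:delta}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
Let $Y$ be the type I degeneration of $X$. By \eqref{eq:moments},
\[
\IE_1[s]=-\tfrac1{12},\qquad\IE_1[b]=\tfrac{11}{60},\qquad\IE_1[a]=\tfrac{31}{20}.
\]
For $m\gg0$, the space $R_{m,k}$ is the graded piece of $H^0(X,-mK_X)$ of order $m-k$ along $\tH$. Hence $S(\ord_{\tH})=1-\IE_1[s]=\frac{13}{12}$, and (F1) gives $\delta(Y)\le\delta(X)\le\frac{12}{13}$. By (F3), it remains to show that $13A_Y(v)\ge12S(v)$ for every $\IG_m$-invariant valuation $v$ on $Y$.

Apply \eqref{eq:section} to the section $\sigma=f\ell\,\omega^{-1}\in R_{1,1}$. Since $v(\sigma)\ge0$, we get
\[
A_Y(v)\ge A_Z(\mu)-\mu(C)-v(\ell).
\]
Add $12$ times \eqref{eq:general} with $g=1$. The terms in $v(\ell)$ cancel, and we obtain
\[
13A_Y(v)-12S(v)\ge13A_Z(\mu)-\tfrac{16}5\,\mu(C)-\tfrac{93}5\,S_Z(\mu)\ge13\,\beta_{1/4}(\mu).
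\]
The right side is nonnegative, by \eqref{eq:convex} with coefficient $\frac14$ in case (a), and by Lemma \ref{lem:quarter} in case (b).
\end{proof}

\end{document}
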